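\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\bs}{\backslash}
\newcommand{\mero}{\mathrm{mero}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pv}{pv}
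\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Periods of meromorphic Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate in closed form the cycle integrals of the meromorphic analogues of Zagier's Hilbert cusp forms $\omega_m(z_1,z_2)$. The formula holds for each single cycle and in every weight $k\geq 2$, and the cycle may meet the poles. For $k\geq 3$ every cycle integral is a rational multiple of $\pi i\sqrt{D}$, where $D$ is the discriminant. This removes the hypotheses from a theorem of Alfes, Depouilly, Kiefer, and Schwagenscheidt, and corrects it by the factor $\sqrt{D}$. We also determine the periods along general cycles with rational coefficients in the complement of the poles. For $k \geq 3$ their imaginary parts are rational multiples of $\pi\sqrt D$, while their real parts come from a cusp form. For prime $D$ and even $k\geq 4$ we deduce that all periods lie in $\pi i\sqrt D\,\Q$ if and only if the plus space $S_k^+(\Gamma_0(D),\chi_D)$ is trivial.
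\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $F$ be a real quadratic field of discriminant $D$, with ring of integers $\calO_F$, different $\frakd_F$, and norm $\Nm(\nu)=\nu\nu'$. Zagier's kernel function for the Doi-Naganuma lift \cite{Za75} is built from the series
\begin{equation}\label{eq:zagier}
\omega_m(z_1,z_2)=\sum_{\substack{a,b\in\Z,\ \nu\in\frakd_F^{-1}\\ \nu\nu'-ab=m/D}}(-bz_1z_2+\nu z_1+\nu'z_2-a)^{-k},
\end{equation}
which for even $k\geq 4$ have weight $k$ for $\Gamma=\SL_2(\calO_F)$. A positive index $m$ gives a cusp form $\omega_m^{\cusp}$. A negative index $n$ gives a meromorphic form $\omega_n^{\mero}$ with poles on a Hirzebruch-Zagier divisor. The elliptic counterparts of these series have cycle integrals with rationality properties, see \cite{KZ} for the cuspidal case and \cite{ABS,LS} for the meromorphic case. Alfes, Depouilly, Kiefer, and Schwagenscheidt \cite{ADKS} began the study of the cycle integrals of $\omega_n^{\mero}$, and Kiefer \cite{Ki} extended their duality theorem to signature $(2,n)$, again for cycles which avoid the poles. In this paper we compute these cycle integrals exactly, and we determine to what extent their rationality persists for other cycles.

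We follow the notation of \cite{ADKS}. For $X=\left(\begin{smallmatrix}a&\nu'\\ \nu&b\end{smallmatrix}\right)$ and $Z=(z_1,z_2)$ put
\[
Q(X)=\nu\nu'-ab,\qquad q_Z(X)=-bz_1z_2+\nu z_1+\nu'z_2-a,\qquad Z^*=(z_1,\overline z_2).
\]
Let $L_m$ be the set of $X$ with $a,b\in\Z$, $\nu\in\frakd_F^{-1}$, and $Q(X)=m/D$. To matrices with $Q(X)<0<Q(Y)$ one attaches the algebraic and the real analytic cycle
\[
T_X=\{Z\in\H^2: q_Z(X)=0\},\qquad C_Y=\{Z\in\H^2: q_{Z^*}(Y)=0\}.
\]
The coordinate $z_1$ identifies each of them with $\H$, which fixes an orientation and a hyperbolic area. The poles of $\omega_n^{\mero}$ form the set $T_n=\bigcup_{X\in L_n}T_X$. For $m>0>n$ we consider
\[
\calC_Y(\omega_n^{\mero})=\int_{\Gamma_Y\bs C_Y}\omega_n^{\mero}(Z)\,q_Z(Y)^{k-2}\,dz_1\wedge dz_2,\qquad
\tr_m(\omega_n^{\mero})=\sum_{Y\in\Gamma\bs L_m}\calC_Y(\omega_n^{\mero}).
\]
If $C_Y$ meets $T_n$, the integral is taken as a Cauchy principal value (Definition~\ref{def:pv}). For $k=2$ we define $\omega_n^{\mero}$ by analytic continuation (Section~\ref{sec:two}).

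Theorem~1.1 of \cite{ADKS} asserts that $\tr_m(\omega_n^{\mero})\in\pi i\,\Q$ for even $k\geq4$ under three hypotheses: $D$ is an odd prime, the plus space of cusp forms $S_k^+(\Gamma_0(D),\chi_D)$ is trivial, and no $C_Y$ with $Y\in L_m$ meets $T_n$. The general version \cite[Theorem~9.3]{ADKS} keeps the third hypothesis, and treats linear combinations of traces given by the principal part of a weakly holomorphic form. Our first result needs none of these assumptions. Let $t(D)$ be the number of primes dividing $D$. If $|n|$ is the norm of an element of $F$, put
\[
r_k(m,n)=\frac{2^{t(D)}}{(k-1)|n|^{k-1}}\sum_{\substack{\frakb\subseteq\calO_F\\ \Nm(\frakb)=|n|}}\ \sum_{\substack{\lambda\in\frakb\\ \lambda\lambda'=mn}}\min(|\lambda|,|\lambda'|)^{k-1},
\]
where $\frakb$ runs over ideals. Otherwise put $r_k(m,n)=0$. The inner sum consists of finitely many geometric series.

\begin{Theorem}\label{thm:trace}
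Let $F$ be any real quadratic field, let $k\geq 2$ be even, and let $m>0>n$. Then $r_k(m,n)$ is rational. For $k\geq4$ we have
\[
\tr_m(\omega_n^{\mero})=\pi i\sqrt D\;r_k(m,n),
\]
and this is non-zero if and only if $|n|\in\Nm(F^\times)$ and $mn\in\Nm(\calO_F)$. For $k=2$ we have
\[
\tr_m(\omega_n^{\mero})=\pi i\sqrt D\;r_2(m,n)-\frac{2\pi iD\,v_mv_n}{|n|\vol(\Gamma\bs\H^2)},
\]
where $v_m=\sum_{Y\in\Gamma\bs L_m}\vol(\Gamma_Y\bs C_Y)$ and $v_n=\sum_{X\in\Gamma\bs L_n}\vol(\Gamma_X\bs T_X)$.
\end{Theorem}

\begin{Remark}\label{rem:correction}
The factor $\sqrt D$ is missing in \cite{ADKS}, and it cannot be omitted. Take $D=5$, $m=1$, $n=-1$, and $\phi=(1+\sqrt5)/2$. The integers of norm $-1$ are the $\pm\phi^j$ with $j$ odd, so
\[
\tr_1(\omega_{-1}^{\mero})=\frac{8\sqrt5\,\pi i}{(k-1)(\phi^{k-1}-\phi^{1-k})}\qquad(k\geq4\text{ even}).
\]
For $k=4$ this is $\frac23\sqrt5\,\pi i$. All three hypotheses above hold in this case. Indeed, $S_4(\Gamma_0(5),\chi_5)=0$. Moreover, $X\in L_{-1}$ and $Y\in L_1$ give non-zero classes in the discriminant form $\frakd_F^{-1}/\calO_F$ of order $5$, so they are not orthogonal and $T_X\cap C_Y=\emptyset$. Thus the conclusion of \cite[Theorems~1.1 and~9.3]{ADKS} has to be read as membership in $\pi i\sqrt D\,\Q$. We comment on the origin of the discrepancy in Remark~\ref{rem:sign}.
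\end{Remark}

It is not necessary to sum over classes, either for the cycle or for the form. Let $\omega_X^{\mero}(Z)=\sum_{X_1\in\Gamma.X}q_Z(X_1)^{-k}$ be the series attached to one orbit.

\begin{Theorem}[Theorem~\ref{thm:cycle}]\label{thm:single}
Let $X\in L_n$ and $Y\in L_m$ with $m>0>n$. For every integer $k\geq3$ we have
\[
\calC_Y(\omega_X^{\mero})\in\pi i\sqrt D\,\Q,
\]
and for $k=2$ we have $\calC_Y(\omega_X^{\mero})\in\pi i\,\Q(\sqrt D)$. For even $k\geq4$ the number $-i\,\calC_Y(\omega_X^{\mero})$ is positive if the images of $C_Y$ and $T_X$ in $\Gamma\bs\H^2$ have a common cusp, and zero otherwise.
\end{Theorem}

Theorem~\ref{thm:cycle} gives a closed formula for these numbers. It applies to every even lattice of signature $(2,2)$ and every subgroup of finite index in its stabilizer.

The integrals $\calC_Y$ are special periods of $\omega_n^{\mero}$. A general period is the integral of $\omega_n^{\mero}(Z)P(Z)\,dz_1\wedge dz_2$ along a $2$-cycle in $\Gamma\bs(\H^2\setminus T_n)$, whose coefficients $P$ lie in the $\Q$-span of the polynomials $q_Z(Y)^{k-2}$ for rational $Y$. We allow compact cycles, and cycles which run into the cusps along cylinders on which $\omega_n^{\mero}$ decays. We call them \emph{admissible} (Definition~\ref{def:admissible}). The series \eqref{eq:zagier} with negative index has no poles on $\H\times\overline\H$, where it defines a cusp form. We write it as
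\[
\omega_n^*(Z)=\sum_{X\in L_n}q_{Z^*}(X)^{-k}\qquad(Z\in\H^2).
\]

\begin{Theorem}[Theorem~\ref{thm:periods}]\label{thm:periodsintro}
Let $k\geq4$ be even and $n<0$. For every admissible cycle $\sigma$ we have
\[
\int_\sigma\omega_n^{\mero}(Z)P(Z)\,dz_1\wedge dz_2=\Re\int_\sigma\omega_n^*(Z)P(Z^*)\,dz_1\wedge d\overline z_2+\pi i\big(B(\sigma)-B(\sigma)'\big),
\]
where $B(\sigma)\in F$ is an explicit sum over the ends of $\sigma$. In particular, the imaginary part of every period lies in $\pi\sqrt D\,\Q$.
\end{Theorem}

The cycles $C_Y$ are distinguished by the fact that $dz_1\wedge d\overline z_2$ vanishes on them. This is why cusp forms do not obstruct the rationality of the cycle integrals. For general cycles, the plus space hypothesis of \cite{ADKS} turns out to be the exact condition.

\begin{Theorem}\label{thm:criterionintro}
Let $D$ be an odd prime and let $k\geq4$ be even. The following are equivalent.
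\begin{enumerate}
\item For every $n<0$, all periods of $\omega_n^{\mero}$ along admissible cycles lie in $\pi i\sqrt D\,\Q$.
\item The space $S_k^+(\Gamma_0(D),\chi_D)$ is trivial.
\end{enumerate}
\end{Theorem}

A criterion for arbitrary discriminant, level, and weight is given in Theorem~\ref{thm:criterion}.

The approach of \cite{ADKS} goes through locally harmonic Maass forms and a regularized theta lift. Our proofs use neither, and proceed as follows.
\begin{enumerate}
\item We integrate each term of \eqref{eq:zagier} from $\overline z_2$ to $z_2$. The result is an invariant primitive of the difference of the $2$-forms attached to $\omega_n^{\mero}$ and $\omega_n^*$. The first variable gives a second primitive. This is modelled on the classical fact that the Schiffer and Bergman kernels are derivatives of the same Green function \cite{BS}.
\item At a cusp, the limits of the two primitives are given by a pair of conjugate numbers in $F$. They are higher weight versions of the Weyl vectors of Hilbert Borcherds products \cite{Br}.
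\item Stokes' Theorem then gives Theorem~\ref{thm:periodsintro}. Principal values on $C_Y$ commute with the exterior derivative, so the same argument gives Theorem~\ref{thm:single}.
\item Counting orbits at the cusps gives Theorem~\ref{thm:trace}.
\end{enumerate}
Sums of $\min(\lambda,\lambda')^{k-1}$ over totally positive $\lambda$ are familiar from the work of Hirzebruch and Zagier \cite{HZ} and from Zagier's evaluation of cycle integrals of $\omega_m^{\cusp}$ \cite{Za77}. For $k=2$, Funke and Millson \cite{FM} interpreted them as linking numbers. The sums in Theorem~\ref{thm:trace} are their analogues for $\lambda$ of negative norm.

\subsection*{Outlook}
We do not treat cycles whose ends sweep through all directions at a cusp, such as those defining Mellin transforms. These need a further regularization. It would also be interesting to allow general cycles to cross the poles.

\subsection*{Outline of the paper}
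Section~\ref{sec:setup} contains the setting, an estimate at the cusps, and the Weyl vectors. Section~\ref{sec:two} is only needed for $k=2$. The primitives are studied in Section~\ref{sec:primitives}. We determine the general periods in Section~\ref{sec:periods} and the cycle integrals in Section~\ref{sec:cycle}, which ends with the proofs of Theorems~\ref{thm:trace} and~\ref{thm:criterionintro}.

\section{Orthogonal modular forms in signature $(2,2)$}\label{sec:setup}

\subsection{The quadratic space}
Let $V(\R)$ be the space of real matrices $\left(\begin{smallmatrix}a&\nu'\\ \nu&b\end{smallmatrix}\right)$, with the quadratic form $Q$ and the bilinear form $(X,Y)=Q(X+Y)-Q(X)-Q(Y)$. The group $G=\SL_2(\R)^2$ acts by $g.X=g_1Xg_2^t$. Its image is the identity component of the orthogonal group, and it is transitive on the vectors of any given non-zero norm. Write $z_j=x_j+iy_j$ and $j(g,Z)=(c_1z_1+d_1)(c_2z_2+d_2)$. Then
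\begin{equation}\label{eq:basic}
q_{gZ}(g.X)=j(g,Z)^{-1}q_Z(X),\qquad |q_Z(X)|^2-|q_{Z^*}(X)|^2=4y_1y_2\,Q(X).
\end{equation}
We put $\partial_j=\partial/\partial z_j$ and $\varpi_j=y_j^{-2}dx_j\wedge dy_j$, and we measure volumes in $\H^2$ by $\varpi_1\wedge\varpi_2$.

Fix an even lattice $L$ of full rank in $V(\R)$. Let $V=L\otimes\Q$, let $D=|L'/L|$, and let $\Gamma$ be a subgroup of finite index in the stabilizer of $L$ in $G$. We may assume that $\Gamma$ contains $(-1,-1)$, which acts trivially. From now on $F\subset\R^2$ is the $\Q$-algebra generated by $(\sqrt D,-\sqrt D)$. It is a real quadratic field or $\Q^2$. We write its elements as $(\nu,\nu')$, or briefly as $\nu$. Note that $\nu-\nu'\in\sqrt D\,\Q$. We set
\[
\calR_k=\sqrt D\,\Q\quad(k\geq3),\qquad \calR_2=\Q+\sqrt D\,\Q .
\]

If $V$ is anisotropic, then $\Gamma\bs\H^2$ is compact and all statements about cusps below are empty. Otherwise $V$ is the sum of a hyperbolic plane and a binary space. Hence it is isometric to $(V_F,cQ)$ for some rational $c>0$, where $V_F$ is defined by $a,b\in\Q$ and $(\nu,\nu')\in F$. Products of reflections of $V_F$ meet all four components of the real orthogonal group, so $V=\sqrt c\;g.V_F$ for some $g\in G$. Dividing all vectors by $\sqrt c$ multiplies every period considered below by the rational number $c$. We therefore assume that $V=V_F$ whenever $V$ is isotropic.

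\subsection{Meromorphic modular forms}
Fix a rational number $N>0$ and a finite union $\calX$ of $\Gamma$-orbits of vectors $X\in V$ with $Q(X)=-N$. The set $\calX$ is contained in a lattice. Put $T=\bigcup_{X\in\calX}T_X$. By \eqref{eq:basic}, for $X\in\calX$ we can define
\[
u_X(Z)=\frac{|q_Z(X)|^2+|q_{Z^*}(X)|^2}{4Ny_1y_2}=\frac{|q_Z(X)|^2}{2Ny_1y_2}+1=\frac{|q_{Z^*}(X)|^2}{2Ny_1y_2}-1 .
\]
If $T_X$ is the diagonal, then $u_X(Z)$ is the hyperbolic cosine of the distance between $z_1$ and $z_2$. Unfolding and using polar coordinates, we get for measurable $f\geq0$
\begin{equation}\label{eq:unfold}
\int_{\Gamma\bs\H^2}\sum_{X\in\calX}f(u_X)\,\varpi_1\wedge\varpi_2=2\pi\,v(\calX)\int_1^\infty f(u)\,du,\qquad v(\calX)=e_\Gamma\sum_{X\in\Gamma\bs\calX}\vol(\Gamma_X\bs T_X).
\end{equation}
Here $e_\Gamma=2$ if some element of $\Gamma$ acts on $V$ as $-1$, and $e_\Gamma=1$ otherwise.

The first expression for $u_X(Z)$ is a positive definite quadratic form in $X$, so $u_X(Z)\asymp\|X\|^2$ locally uniformly in $Z$. Hence the $T_X$ form a locally finite family, and by \eqref{eq:unfold} the sum $\sum_Xu_X^{-s}$ converges locally uniformly for $s>1$. For $k\geq3$ we can therefore define
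\[
\omega(Z)=\sum_{X\in\calX}q_Z(X)^{-k},\qquad \omega^*(Z)=\sum_{X\in\calX}q_{Z^*}(X)^{-k}.
\]
The function $\omega$ is a meromorphic modular form of weight $k$ which is holomorphic outside $T$. For $\calX=\Gamma.X$ it is $\omega_X^{\mero}$, and for $\calX=L_n$ it is $\omega_n^{\mero}$. As a function of $Z^*\in\H\times\overline\H$, the series $\omega^*$ is a holomorphic modular form of weight $k$. It is a cusp form, because $(y_1y_2)^{k/2}|\omega^*|$ is integrable by \eqref{eq:unfold}.

\subsection{Cusps and Weyl vectors}\label{sec:cusps}
By a cusp we mean an isotropic line $\ell\subset V$. The group $\SL_2(F)\subset G$ preserves $V$ and permutes the cusps transitively. To work \emph{at the cusp $\ell$} means to transform all data by an element of $\SL_2(F)$ which takes $\ell$ to the line through $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The vectors orthogonal to $\ell$ are then those with $b=0$, and we denote them by $[a,\nu]$.

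\begin{Lemma}\label{lem:estimate}
At a cusp, no $T_X$ with $X\in\calX$ and $b\neq0$ meets the region $y_1y_2>C$, if $C$ is large. Let $r>2$ and $\epsilon>0$. For $Z=x+ity$, with $x$ and $y$ in compact subsets of $\R^2$ and $\R_{>0}^2$, we have
\[
\sum_{X\in\calX,\ b\neq0}|q_{Z^*}(X)|^{-r}\leq\sum_{X\in\calX,\ b\neq0}|q_Z(X)|^{-r}\ll t^{2-2r+\epsilon}\qquad(t\to\infty).
\]
\end{Lemma}

\begin{proof}
We have $|b|\gg1$ and
\begin{equation}\label{eq:factor}
b\,q_Z(X)=-(bz_1-\nu')(bz_2-\nu)-N,
\end{equation}
which gives the first claim. Put $H(X)=\max(|b|t,|\nu|,|\nu'|)$, so that $H(X)\gg t$. Both factors in \eqref{eq:factor} are $\gg|b|t$, and one of them is $\gg H(X)$. Hence $|q_Z(X)|\gg tH(X)$ for large $t$.

There are $O(R^{2+\epsilon})$ vectors $X\in\calX$ with $b\neq0$ and $H(X)\leq R$. Indeed, there are $O(R^2)$ choices of $(\nu,\nu')$. If $\nu\nu'\neq-N$, then $ab=\nu\nu'+N$ has $O(R^\epsilon)$ solutions by the divisor bound. If $\nu\nu'=-N$, then $a=0$, and there are $O(R)$ choices for each of $(\nu,\nu')$ and $b$. Summing over dyadic ranges of $H(X)$ gives the bound $t^{-r}\,t^{2-r+\epsilon}$. The first inequality follows from \eqref{eq:basic}.
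\end{proof}

We turn to the vectors with $b=0$. The translations in $\Gamma$ form a lattice $\Lambda\subset F$, and $\beta\in\Lambda$ acts by $[a,\mu]\mapsto[a+\mu\beta+\mu'\beta',\mu]$. Put
\[
A_\mu=\{a\in\Q:[a,\mu]\in\calX\},\qquad \calM=\{\mu\in F:A_\mu\neq\emptyset\}.
\]
Each $A_\mu$ is a finite disjoint union of arithmetic progressions. Let $\delta(\mu)\in\Q$ be its density, that is, its average number of elements per unit length. The set $\calM$ lies in a lattice, and its elements satisfy $\mu\mu'=-N$. If $F=\Q^2$, it is finite. If $F$ is a field, then $\Gamma$ contains a diagonal matrix of $\SL_2(\calO_F)$ of infinite order. Hence there is a totally positive unit $\varepsilon<1$ with $A_{\varepsilon\mu}=A_\mu$, and $\calM$ is a finite union of orbits $\varepsilon^\Z\mu$. In both cases only finitely many different sets $A_\mu$ occur.

A \emph{wall} is a ray $\{y\in\R_{>0}^2:\mu y_1+\mu'y_2=0\}$ with $\mu\in\calM$.

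\begin{Definition}
For $k\geq2$ and $y\in\R_{>0}^2$ we define the \emph{Weyl vector} $(\rho(y),\rho'(y))$ by
\begin{align*}
\rho(y)&=\frac{(-N)^{1-k}}{k-1}\sideset{}{^*}\sum_{|\mu|y_1\leq|\mu'|y_2}\delta(\mu)\sgn(\mu)\,\mu^{k-1},\\
\rho'(y)&=\frac{(-N)^{1-k}}{k-1}\sideset{}{^*}\sum_{|\mu|y_1\geq|\mu'|y_2}\delta(\mu)\sgn(\mu')\,\mu'^{\,k-1}.
\end{align*}
The sums run over $\mu\in\calM$, and the star means that terms with equality have weight $\frac12$.
\end{Definition}

\begin{Lemma}\label{lem:weyl}
We have $(\rho(y),\rho'(y))\in F$.
\end{Lemma}

\begin{proof}
For $F=\Q^2$ both sums are finite sums of rational numbers. Let $F$ be a field. In each orbit choose $\mu$ such that $\varepsilon^j\mu$ occurs in the first sum exactly for $j\geq0$. Put $h=\frac12$ if $|\mu|y_1=|\mu'|y_2$, and $h=0$ otherwise. Since $\sgn(\mu')=-\sgn(\mu)$, the orbit contributes $\delta(\mu)\sgn(\mu)$ times
\[
\mu^{k-1}\Big(\frac1{1-\varepsilon^{k-1}}-h\Big)\qquad\text{and}\qquad-\mu'^{\,k-1}\Big(\frac{\varepsilon^{k-1}}{1-\varepsilon^{k-1}}+h\Big)
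\]
to the two sums. These numbers are conjugate because $\varepsilon'=\varepsilon^{-1}$.
\end{proof}

\section{Meromorphic modular forms of weight two}\label{sec:two}

For $k=2$ we define $\omega$ through the automorphic Green function of $T$. This function is due to Bruinier \cite{Br} and to Oda and Tsuzuki \cite{OT}. We derive the properties that we need for our groups $\Gamma$.

The Legendre function $\calQ_{s-1}(u)=\int_0^\infty(u+\sqrt{u^2-1}\cosh v)^{-s}dv$ is positive and decreasing in $s>0$, and it is $\asymp u^{-s}$ as $u\to\infty$. For $s>1$ we have $\int_1^\infty\calQ_{s-1}(u)\,du=1/(s(s-1))$. Put $g_{X,s}=-2\calQ_{s-1}(u_X)$ and $\Delta_j=4y_j^2\partial_j\overline\partial_j$. Outside $T_X$ we have
\[
\Delta_1g_{X,s}=\Delta_2g_{X,s}=s(s-1)g_{X,s},\qquad g_{X,1}=\log\left|\frac{q_Z(X)}{q_{Z^*}(X)}\right|^2 .
\]
For $s>1$ let $\Phi_s=\sum_{X\in\calX}g_{X,s}$. At a cusp $\ell$, let $\Phi_s^\ell$ be the sum of the terms with $b=0$. It is locally dominated by $\sum_{\mu\in\calM}\|\mu\|^{1-2\Re(s)}$ apart from finitely many terms, so it converges for $\Re(s)>\frac12$. Put
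\[
\kappa=\frac{4\pi\,v(\calX)}{\vol(\Gamma\bs\H^2)}\quad\text{if }k=2,\qquad\qquad\kappa=0\quad\text{if }k\geq3.
\]
By the Gauss-Bonnet formula \cite{Ha} we have $v(\calX)\in\pi\Q$ and $\vol(\Gamma\bs\H^2)\in\pi^2\Q$, so $\kappa\in\Q$. In the rest of this section $k=2$.

\begin{Proposition}\label{prop:green}
The limit $\Phi=\lim_{s\downarrow1}\big(\Phi_s+\frac{\kappa}{s-1}\big)$ exists. Locally it is a limit in $C^\infty$, once the finitely many singular terms $g_{X,s}$ are removed. Outside $T$ we have $\Delta_1\Phi=\Delta_2\Phi=-\kappa$. At a cusp $\ell$ and for $y_1y_2$ large,
\begin{equation}\label{eq:fourier}
\Phi=\Phi_1^\ell+\kappa\log(y_1y_2)+\sum_{\theta\in\Lambda^\vee}c_\theta\,e^{2\pi i(\theta x_1+\theta'x_2)}e^{-2\pi(|\theta|y_1+|\theta'|y_2)},
\end{equation}
where $\Lambda^\vee\subset\R^2$ is the dual lattice of $\Lambda$.
\end{Proposition}

\begin{proof}
Suppose first that $V=V_F$ with $F=\Q^2$. Then $\Gamma$ contains $\Gamma_1\times\Gamma_1$ for a torsion-free subgroup $\Gamma_1$ of finite index in $\SL_2(\Z)$. Since $\GL_2(\Q)$ commensurates $\Gamma_1$, the set $\calX$ is a finite union of cosets $\Gamma_1X$. So $\Phi_s$ is a finite sum of resolvent kernels of $\Gamma_1\bs\H$, evaluated at points $(z_1,gz_2)$. The resolvent kernel has a simple pole at $s=1$ with constant residue $-4\pi/\vol(\Gamma_1\bs\H)$, which is also the residue of its mean value \cite{He}. By \eqref{eq:unfold}, the residue of $\Phi_s$ is $-\kappa$, and the limit exists.

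In all other cases $\Gamma\bs\H^2$ is the union of a compact set and finitely many disjoint cusp neighbourhoods $y_1y_2>C$. Each of them is covered by a region as in Lemma~\ref{lem:estimate}. Choose smooth cutoff functions $\chi_\ell$ supported in these neighbourhoods and equal to $1$ for $y_1y_2>2C$, and put $\chi_0=1-\sum_\ell\chi_\ell$. Let $\psi\in C_c^\infty(\R)$ be equal to $1$ near $1$, and set
\[
\Psi_s=\chi_0\sum_{X\in\calX}\psi(u_X)g_{X,s}+\sum_\ell\chi_\ell\Phi_s^\ell\qquad(\Re(s)>\tfrac12).
\]
Locally, $\Psi_s$ is the sum of the singular terms $g_{X,s}$ and a smooth function which is holomorphic in $s$. Write $\Delta=\Delta_1+\Delta_2$. The function $f_s=-(\Delta-2s(s-1))\Psi_s$, defined outside $T$, therefore extends smoothly. It is holomorphic in $s$ and supported in a fixed compact set. For $s>1$ the difference $\Phi_s-\Psi_s$ is smooth, and it is bounded by Lemma~\ref{lem:estimate} with $r=2s$. As $\Gamma\bs\H^2$ is complete, this gives
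\[
\Phi_s-\Psi_s=(\Delta-2s(s-1))^{-1}f_s\qquad\text{in }L^2(\Gamma\bs\H^2).
\]
The point $0$ is isolated in the spectrum of $\Delta$, and its eigenspace consists of the constants (see \cite{Ef}). So the right-hand side is $c/(s-1)$, for a constant $c$, plus a function which is holomorphic at $s=1$. By elliptic regularity this also holds locally in $C^\infty$.

To find $c$, note that $|\Phi_s^\ell|\leq|\Phi_1^\ell|$ for $s\geq1$. The mean of $|\Phi_1^\ell|$ over $x\in\R^2/\Lambda$ is
\[
\sum_{\mu\in\calM}\delta(\mu)\int_\R\log\frac{u^2+(|\mu|y_1+|\mu'|y_2)^2}{u^2+(|\mu|y_1-|\mu'|y_2)^2}\,du=4\pi\sum_{\mu\in\calM}\delta(\mu)\min(|\mu|y_1,|\mu'|y_2)\ll\sqrt{y_1y_2}.
\]
Hence $\Psi_s$ stays bounded in $L^1$ as $s\downarrow1$. Integrating over $\Gamma\bs\H^2$ and using \eqref{eq:unfold} gives $c=-\kappa$.

In all cases we now obtain $\Delta_j\Phi=\lim s(s-1)\Phi_s=-\kappa$. It remains to prove \eqref{eq:fourier}. Let $s>1$, $y_1y_2>C$, and $b\neq0$. By \eqref{eq:factor} we have $\int_{\R^2}|g_{X,s}|\,dx\asymp|b|^{-2s}(y_1y_2)^{1-s}$. Summing over the $\Lambda$-orbits, we see that the mean of $|\Phi_s-\Phi_s^\ell|$ over $\R^2/\Lambda$, which is finite, is $O_s((y_1y_2)^{1-s})$. So the $\theta$-th Fourier coefficient of $\Phi_s-\Phi_s^\ell$ tends to $0$ as $y_1\to\infty$ and as $y_2\to\infty$. It also satisfies the eigenvalue equation in each variable. Hence it is a multiple of $W_s(\theta,y_1)W_s(\theta',y_2)$, where
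\[
W_s(0,y)=y^{1-s},\qquad W_s(\theta,y)=2\sqrt{|\theta|y}\,K_{s-1/2}(2\pi|\theta|y)\quad(\theta\neq0).
\]
Now let $s\downarrow1$. We have $W_1(\theta,y)=e^{-2\pi|\theta|y}$. The constant term has the form $A(s)(y_1y_2)^{1-s}+\kappa/(s-1)$. Since it converges, its limit is $c_0+\kappa\log(y_1y_2)$ for some constant $c_0$.
\end{proof}

\begin{Definition}
For $k=2$ we put $\omega=N^{-1}\partial_1\partial_2\Phi$ and $\omega^*=-N^{-1}\partial_1\overline\partial_2\Phi$.
\end{Definition}

This regularizes the series of Section~\ref{sec:setup}, because
\begin{equation}\label{eq:ddlog}
\partial_1\partial_2\log q_Z(X)=Nq_Z(X)^{-2}.
\end{equation}
Since $\partial_j\overline\partial_j\Phi=-\kappa/(4y_j^2)$ depends only on $z_j$, the function $\omega$ is meromorphic in $Z$ and $\omega^*$ is holomorphic in $Z^*$. Both have weight $2$. By \eqref{eq:fourier} and the Lipschitz formula for $\sum_{a\in A_\mu}(\mu z_1+\mu'\overline z_2-a)^{-2}$, only frequencies with $\theta>0>\theta'$ occur in $\omega^*$ at any cusp. So $\omega^*$ is again a cusp form.

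\section{Two primitives and their behaviour at the cusps}\label{sec:primitives}

Let $k\geq2$. Let $\calP$ be the space of real polynomials $P(z_1,z_2)$ of degree at most $k-2$ in each variable, with the action $(gP)(gZ)=j(g,Z)^{2-k}P(Z)$ of $G$. A differential form with values in the dual space $\calP^\vee$ is a linear map $P\mapsto\alpha(P)$ to differential forms. It is $\Gamma$-invariant if the pullback of $\alpha(\gamma P)$ by $\gamma$ is $\alpha(P)$ for all $\gamma\in\Gamma$. The forms
\[
\alpha(P)=\omega(Z)P(Z)\,dz_1\wedge dz_2,\qquad \alpha^*(P)=\omega^*(Z)P(Z^*)\,dz_1\wedge d\overline z_2
\]
are closed and $\Gamma$-invariant. For $k=2$ we identify $\calP$ and $\calP^\vee$ with $\R$.

For $X\in\calX$ and $Z\notin T_X$ put
\[
\eta_{1,X}(P)=-\bigg(\int_{\overline z_2}^{z_2}\frac{P(z_1,w)\,dw}{q_{(z_1,w)}(X)^k}\bigg)dz_1,\qquad
\eta_{2,X}(P)=\bigg(\int_{\overline z_1}^{z_1}\frac{P(w,z_2)\,dw}{q_{(w,z_2)}(X)^k}\bigg)dz_2.
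\]
Each integrand is a differential on $\mathbb{P}^1(\C)$ with at most one pole. It has no residue, so the integral does not depend on the path. A change of variables shows that $\eta_{j,g.X}(gP)$ pulls back to $\eta_{j,X}(P)$ under $g\in G$.

The space $\calP$ is spanned by the polynomials $P=z_1^r(z_2-u)^{k-2}$ with $0\leq r\leq k-2$ and $u\in\R$. Abbreviate $q(w)=q_{(z_1,w)}(X)$. The derivative of $(w-u)/q(w)$ is $q(u)/q(w)^2$, so for such $P$ we get
\begin{equation}\label{eq:explicit}
\begin{split}
\eta_{1,X}(P)&=-\frac{z_1^r}{(k-1)q(u)}\bigg[\Big(\frac{w-u}{q(w)}\Big)^{k-1}\bigg]_{w=\overline z_2}^{w=z_2}dz_1\\
&=-\frac{z_1^r(z_2-\overline z_2)}{k-1}\sum_{j=1}^{k-1}\frac{(z_2-u)^{j-1}(\overline z_2-u)^{k-1-j}}{q_Z(X)^j\,q_{Z^*}(X)^{k-j}}\,dz_1 .
\end{split}
\end{equation}
This has degree $-k$ in $X$. Interchanging $z_1$ with $z_2$ and $X$ with $X^t$ turns $\eta_{1,X}$ into $-\eta_{2,X}$. Hence for $k\geq3$ the series
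\[
\eta_1=\sum_{X\in\calX}\eta_{1,X},\qquad\eta_2=\sum_{X\in\calX}\eta_{2,X}
\]
converge locally uniformly outside $T$. They may be differentiated termwise, since \eqref{eq:explicit} is holomorphic in $z_1,z_2,\overline z_2$, viewed as independent variables.

For $k=2$, equation \eqref{eq:ddlog} gives $\eta_{j,X}=(-1)^jN^{-1}\partial_jg_{X,1}\,dz_j$, and we define
\[
\eta_j=(-1)^jN^{-1}\partial_j\Phi\,dz_j .
\]

\begin{Proposition}\label{prop:primitive}
The forms $\eta_1$ and $\eta_2$ are $\Gamma$-invariant, and on $\H^2\setminus T$ we have
\[
d\eta_1=\alpha-\alpha^*+\frac{i\kappa}{2N}\varpi_1,\qquad d\eta_2=\alpha-\overline{\alpha^*}-\frac{i\kappa}{2N}\varpi_2 .
\]
\end{Proposition}

\begin{proof}
The invariance is clear from the construction. Differentiating with respect to the limits of integration gives
\[
d\eta_{1,X}(P)=\frac{P(Z)}{q_Z(X)^k}\,dz_1\wedge dz_2-\frac{P(Z^*)}{q_{Z^*}(X)^k}\,dz_1\wedge d\overline z_2 .
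\]
For $\eta_{2,X}$ the last term is replaced by its complex conjugate. This proves the claim for $k\geq3$. For $k=2$ it follows from the definitions of $\omega$ and $\omega^*$, since $\Phi$ is real and $\partial_j\overline\partial_j\Phi\,dz_j\wedge d\overline z_j=\frac{i\kappa}2\varpi_j$.
\end{proof}

We now work at a cusp. For $\mu\in\calM$ and $j\geq1$ let
\[
S_{\mu,j}(u)=\sum_{a\in A_\mu}(u-a)^{-j},
\]
summed symmetrically if $j=1$. A progression $a_0+p\Z$ contributes $\frac\pi p\cot\frac{\pi(u-a_0)}p$ to $S_{\mu,1}$, and $S_{\mu,j}$ is a multiple of a derivative of $S_{\mu,1}$. Since only finitely many sets $A_\mu$ occur, there is a $c>0$ such that, uniformly in $\mu$ and in $|\Im u|\geq1$,
\begin{equation}\label{eq:cot}
S_{\mu,1}(u)=-\pi i\,\delta(\mu)\sgn(\Im u)+O(e^{-c|\Im u|}),\qquad S_{\mu,j}(u)=O(e^{-c|\Im u|})\quad(j\geq2).
\end{equation}
For $P\in\calP$ let $P_1(z_1)$ be the coefficient of $z_2^{k-2}$ in $P$, and let $P_2(z_2)$ be the coefficient of $z_1^{k-2}$.

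\begin{Proposition}\label{prop:asymptotics}
Fix $P\in\calP$ and $y\in\R_{>0}^2$, and write $\eta_j(P)=f_j\,dz_j$. Let $Z=x+ity\notin T$, with $x$ in a compact set. As $t\to\infty$ we have
\begin{align*}
f_1(Z)&=2\pi i\,\rho(y)P_1(z_1)+E_1(Z)+O(t^{-1/2}),\\
f_2(Z)&=-2\pi i\,\rho'(y)P_2(z_2)+E_2(Z)+O(t^{-1/2}).
\end{align*}
Here $E_1$ and $E_2$ are finite linear combinations of products of a partial derivative of $P$ at $Z$ with a function $S_{\mu,j}(\mu x_1+\mu'x_2)$, where $\mu y_1+\mu'y_2=0$. If $y$ lies on no wall, then $E_1=E_2=0$, and $\omega(Z)P(Z)$ and $\omega^*(Z)P(Z^*)$ are $O(t^{-3/2})$.
\end{Proposition}

\begin{proof}
By symmetry it suffices to treat $f_1$. For $k\geq3$ the numerators in \eqref{eq:explicit} are $O(t^{2k-3})$. By Lemma~\ref{lem:estimate}, the terms with $b\neq0$ contribute $O(t^{-1+\epsilon})$. For $k=2$, the function $\Phi-\Phi_1^\ell$ contributes $O(t^{-1})$ by \eqref{eq:fourier}.

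For $X=[a,\mu]$ we have $q(w)=\mu z_1+\mu'w-a$. We integrate by parts $k-1$ times and sum over $a\in A_\mu$. This shows that $\mu$ contributes
\[
\sum_{j=1}^{k-1}\frac{(j-1)!}{(k-1)!}\,\mu'^{\,j-k}\Big[(\partial_2^{k-1-j}P)(z_1,w)\,S_{\mu,j}(\mu z_1+\mu'w)\Big]_{w=\overline z_2}^{w=z_2}
\]
to $f_1$. The arguments of $S_{\mu,j}$ have imaginary parts $t(\mu y_1\pm\mu'y_2)$. As $\mu\mu'<0$, the one for $w=\overline z_2$ has the sign of $\mu$. The one for $w=z_2$ vanishes for at most two $\mu$, and these terms form $E_1$.

In all other terms $|\mu y_1\pm\mu'y_2|\gg\|\mu\|$, because the ratios $|\mu/\mu'|$ can only accumulate at $0$ and $\infty$. Also $|\mu'|^{-1}=|\mu|/N$. So the errors from \eqref{eq:cot} have an exponentially small sum. The main terms come from $j=1$, and they equal
\[
\frac{\mu'^{\,1-k}}{k-1}\,P_1(z_1)\,\pi i\,\delta(\mu)\big(\sgn(\mu)-\sgn(\mu y_1+\mu'y_2)\big),
\]
where $\sgn(0)=0$. The last factor is $2\sgn(\mu)$, $\sgn(\mu)$, or $0$, according as $|\mu|y_1$ is smaller than, equal to, or larger than $|\mu'|y_2$. Since $\mu'^{\,1-k}=(-N)^{1-k}\mu^{k-1}$, the main terms sum to $2\pi i\rho(y)P_1(z_1)$.

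Finally, let $y$ lie on no wall. The terms with $b=0$ in $\omega$ sum to $\sum_\mu S_{\mu,k}(\mu z_1+\mu'z_2)$, which is exponentially small. The rest of $\omega$ is $O(t^{2-2k+\epsilon})$ by Lemma~\ref{lem:estimate} or by \eqref{eq:fourier}, and $P(Z)=O(t^{2k-4})$. The same argument applies to $\omega^*$.
\end{proof}

\section{Periods along admissible cycles}\label{sec:periods}

Let $\calP_\Q$ be the $\Q$-span of the polynomials $q_Z(Y)^{k-2}$ with $Y\in V$. It is a $\Gamma$-stable rational structure on $\calP$, because the kernel of the surjection $\Sym^{k-2}V(\R)\to\calP$ consists of the multiples of the dual quadratic form. We write $C_*(\cdot)$ for smooth singular chains and use a subscript for coinvariants. An invariant form $\alpha$ is integrated over a chain $c\otimes P$ by the rule $\int_c\alpha(P)$.

\begin{Definition}\label{def:admissible}
An \emph{end} consists of a cusp and, at this cusp, a vector $y\in\R_{>0}^2$ on no wall and a $1$-cycle $c\in(C_1(\R^2)\otimes\calP_\Q)_\Lambda$. An \emph{admissible cycle} $\sigma$ is the sum of a chain $\sigma_0\in(C_2(\H^2\setminus T)\otimes\calP_\Q)_\Gamma$ and the cylinders $\{c+ity:t\geq t_0\}$ over finitely many ends, where
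\[
\partial\sigma_0=\sum_{\text{ends}}(c+it_0y).
\]
Here $t_0$ is so large that the planes $\R^2+ity$ with $t\geq t_0$ avoid $T$. The cylinders are oriented so that the truncation of $\sigma$ at height $t$ has boundary $\sum(c+ity)$. We put
\[
B(\sigma)=\sum_{\text{ends}}\rho(y)\int_cP_1(x_1)\,dx_1,\qquad B(\sigma)'=\sum_{\text{ends}}\rho'(y)\int_cP_2(x_2)\,dx_2 .
\]
\end{Definition}

Compact cycles are admissible, and they have $B(\sigma)=B(\sigma)'=0$.

\begin{Theorem}\label{thm:periods}
Let $k\geq2$ and let $\sigma$ be an admissible cycle. Then $(B(\sigma),B(\sigma)')\in F$, and
\[
\int_\sigma\alpha=\Re\int_\sigma\alpha^*+\pi i\big(B(\sigma)-B(\sigma)'\big)-\frac{i\kappa}{4N}\int_\sigma(\varpi_1-\varpi_2),
\]
where the last term is absent for $k\geq3$. All integrals converge absolutely, and $\Im\int_\sigma\alpha\in\pi\calR_k$. In particular, $\int_\sigma\alpha$ lies in $\pi i\,\calR_k$ if and only if $\Re\int_\sigma\alpha^*=0$.
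\end{Theorem}

\begin{proof}
The convergence follows from Proposition~\ref{prop:asymptotics}. The forms $P\mapsto P_j(z_j)\,dz_j$ are closed on $\C^2$ and invariant under $\Lambda$. So their integrals over $c+ity$ equal their integrals over $c$. We apply Stokes' Theorem to the truncation of $\sigma$ at height $t$ and let $t\to\infty$. Propositions~\ref{prop:primitive} and~\ref{prop:asymptotics} give
\begin{align*}
\int_\sigma\alpha&=\int_\sigma\alpha^*+2\pi iB(\sigma)-\frac{i\kappa}{2N}\int_\sigma\varpi_1,\\
\int_\sigma\alpha&=\overline{\int_\sigma\alpha^*}-2\pi iB(\sigma)'+\frac{i\kappa}{2N}\int_\sigma\varpi_2 .
\end{align*}
The stated formula is the average of these two.

Using the standard cell decomposition of $\R^2/\Lambda$, we can replace $c$ by a homologous cycle made of segments with endpoints in $\Lambda\subset F$ and coefficients in $\calP_\Q$. For $P=q_Z(Y)^{k-2}$ we have $P_1(z)=(\nu'-bz)^{k-2}$ and $P_2(z)=(\nu-bz)^{k-2}$. Hence for every $P\in\calP_\Q$ the pair $(P_1,P_2)$ is a polynomial with coefficients in $F$. It follows that $(\int_cP_1\,dx_1,\int_cP_2\,dx_2)\in F$, and Lemma~\ref{lem:weyl} gives $(B(\sigma),B(\sigma)')\in F$.

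For $k=2$ it remains to show that $\int_\sigma\varpi_j\in\pi\Q$. The form $\varpi_j/2\pi$ is the Chern form of the orbifold line bundle spanned by $dz_j$. On each end this bundle is trivialized by $dz_j/y_j$. The corresponding connection form is a multiple of $dx_j/y_j$, and its integral over $c+ity$ tends to $0$. So $\frac1{2\pi}\int_\sigma\varpi_j$ is the value of a relative Chern class on a rational relative cycle, and it is rational.
\end{proof}

The poles restrict which cycles are available. The next result shows that enough cycles remain to detect $\omega^*$.

\begin{Theorem}\label{thm:criterion}
Let $k\geq2$ and let $\calX=\Gamma.X$ be a single orbit. Then all periods of $\omega=\omega_X^{\mero}$ along admissible cycles lie in $\pi i\,\calR_k$ if and only if $\omega^*=0$. If $\omega^*\neq0$, then some period along a compact cycle has non-zero real part.
\end{Theorem}

\begin{proof}
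By Theorem~\ref{thm:periods} it suffices to prove the last statement. Consider the restriction map in $\Gamma$-equivariant cohomology with coefficients in $\calP^\vee_\C$,
\[
H^2_\Gamma(\H^2,\calP_\C^\vee)\longrightarrow H^2_\Gamma(\H^2\setminus T,\calP_\C^\vee).
\]
Its kernel is a quotient of the equivariant $H^2$ with supports in $T$. The cohomology of $\H^2$ with supports in the divisor $T$ vanishes below degree $2$, and in degree $2$ it is a product of copies of $\C$ indexed by the irreducible components. As $\Gamma$ permutes these transitively, the equivariant $H^2$ with supports in $T$ embeds into $(\calP_\C^\vee)^{\Gamma_X}$. The group $\Gamma_X$ is a lattice in the stabilizer $G_X\cong\SL_2(\R)$, hence Zariski dense. As a representation of $G_X$, the space $\calP$ is $\Sym^{k-2}\otimes\Sym^{k-2}$. By Schur's lemma, the kernel has dimension at most $1$.

Suppose that $\omega^*\neq0$ and that all periods along compact cycles have real part $0$. By Theorem~\ref{thm:periods} and the duality between homology and cohomology, the class of $\alpha^*+\overline{\alpha^*}$ lies in the kernel. By Proposition~\ref{prop:primitive}, so does the class of
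\[
\alpha^*-\overline{\alpha^*}-\frac{i\kappa}{2N}(\varpi_1+\varpi_2),
\]
since this form equals $d(\eta_2-\eta_1)$ outside $T$.

We claim that these two classes are linearly independent, which is a contradiction. The forms $\alpha^*$ and $\overline{\alpha^*}$ are cuspidal. So they define classes with compact support, whose cup products with our two classes are computed by integration \cite{Bo}. We use the invariant pairing on $\calP^\vee$. The products $\alpha^*\wedge\alpha^*$ and $\alpha^*\wedge\varpi_j$ vanish identically, while $\int\alpha^*\wedge\overline{\alpha^*}$ is a non-zero multiple of the squared Petersson norm of $\omega^*$. Pairing a linear relation with coefficients $c_1,c_2$ against $\overline{\alpha^*}$ and $\alpha^*$ gives $c_1+c_2=c_1-c_2=0$. This proves the claim.
\end{proof}

\section{Evaluation of the cycle integrals}\label{sec:cycle}

\subsection{Principal values}
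Let $Y\in V$ with $Q(Y)>0$. The quotient $\Gamma_Y\bs C_Y$ has finite area, and its cusps correspond to the $\Gamma_Y$-classes of isotropic lines in $Y^\perp$. In this section all $\calP^\vee$-valued forms are evaluated at the $\Gamma_Y$-invariant polynomial $P=q_Z(Y)^{k-2}$ and restricted to $C_Y$.

For $X\in\calX$ consider the function $r_X=iq_Z(X)/q_Z(Y)$ on $C_Y$. After applying an element of $G$ we have $Y=\sqrt{Q(Y)}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $C_Y=\{(z,-\overline z)\}$, and then
\[
r_X=\frac{b|z|^2+(\nu-\nu')x-a+i(\nu+\nu')y}{2\sqrt{Q(Y)}\,y}\qquad(z=x+iy).
\]
If $(X,Y)\neq0$, then $r_X$ has no zeros. If $(X,Y)=0$, then $r_X$ is real and vanishes to first order along a geodesic. In this normalization we also see that on $C_Y$
\begin{equation}\label{eq:lagrangian}
dz_1\wedge d\overline z_2=0,\qquad\varpi_2=-\varpi_1 .
\end{equation}

Locally on $C_Y$, each of the forms $\alpha,\eta_1,\eta_2$ is the sum of a smooth form and finitely many terms $\varphi\,r_X^{-j}$, with $\varphi$ smooth and $(X,Y)=0$. We define its principal value by replacing each $r_X^{-j}$ with the pullback under $r_X$ of the distribution
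\[
\pv r^{-j}=\tfrac12\big((r+i0)^{-j}+(r-i0)^{-j}\big).
\]
This averages the two ways of passing each pole, as is done for elliptic modular forms in \cite{ABS,LS}. Since $r\cdot\pv r^{-j-1}=\pv r^{-j}$, the result does not depend on how the term belonging to $X$ is written. It is a $\Gamma_Y$-invariant current. Since $\frac d{dr}\pv r^{-j}=-j\pv r^{-j-1}$, taking principal values commutes with $d$.

\begin{Definition}\label{def:pv}
Let $\chi$ be a smooth function which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $R$, let $\chi_R$ be the function on $\Gamma_Y\bs C_Y$ which equals $\chi(y_1/R)$ near each cusp and $1$ elsewhere. We define
\[
\calC_Y(\omega)=\lim_{R\to\infty}\int_{\Gamma_Y\bs C_Y}\chi_R\,\pv\alpha .
\]
\end{Definition}

\subsection{The explicit formula}
Let $\ell\subset Y^\perp$ be a cusp. At $\ell$ we have $Y=[a,\nu]$ with $\nu\nu'>0$, and $C_Y$ is given by
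\[
\nu x_1+\nu'x_2=a,\qquad\nu y_1=\nu'y_2 .
\]
The stabilizer of $\ell$ in $\Gamma_Y$ acts on $C_Y$ by the multiples of one translation $(\beta,\beta')\in\Lambda$, where $\beta>0$ and $\nu\beta+\nu'\beta'=0$. Define the \emph{width}
\[
w_\ell=\beta/|\nu'| .
\]
The element $(\beta/\nu',\beta'/\nu)$ of $F$ has trace zero, so $w_\ell\in\sqrt D\,\Q$. We write $\nu_\ell,\calM_\ell,\delta_\ell$ for the data at $\ell$.

\begin{Theorem}\label{thm:cycle}
Let $k\geq2$ and let $Y\in V$ with $Q(Y)>0$. Then $\calC_Y(\omega)$ exists, and
\[
\calC_Y(\omega)=\frac{\pi i}{(k-1)N^{k-1}}\sum_\ell w_\ell\sum_{\mu\in\calM_\ell}s_\ell(\mu)\,\delta_\ell(\mu)\min\big(|\mu\nu_\ell'|,|\mu'\nu_\ell|\big)^{k-1}-\frac{i\kappa}{2N}\vol(\Gamma_Y\bs C_Y).
\]
Here $\ell$ runs over the cusps of $\Gamma_Y\bs C_Y$. The sign $s_\ell(\mu)$ is $1$ for even $k$, and $\sgn(\mu\nu_\ell'+\mu'\nu_\ell)$ for odd $k$. The first term lies in $\pi i\sqrt D\,\Q$. The second term lies in $\pi i\,\Q$ and vanishes for $k\geq3$. If $C_Y\cap T=\emptyset$, then $\calC_Y(\omega)$ is the absolutely convergent integral of $\alpha$ over $\Gamma_Y\bs C_Y$.
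\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:primitive} and \eqref{eq:lagrangian}, we have the identity of currents
\[
\pv\alpha=\tfrac12\,d\pv(\eta_1+\eta_2)-\frac{i\kappa}{2N}\varpi_1
\]
on $\Gamma_Y\bs C_Y$. Therefore
\begin{equation}\label{eq:stokes}
\int\chi_R\pv\alpha=-\frac12\int d\chi_R\wedge\pv(\eta_1+\eta_2)-\frac{i\kappa}{2N}\int\chi_R\,\varpi_1 .
\end{equation}
The last integral tends to $\vol(\Gamma_Y\bs C_Y)$, which lies in $\pi\Q$.

The form $d\chi_R$ is supported near the cusps. At a cusp $\ell$ we apply Proposition~\ref{prop:asymptotics} with $y=(|\nu'|,|\nu|)$ and $0\leq x_1\leq\beta$. Here $P_1=\nu'^{\,k-2}$ and $P_2=\nu^{k-2}$. The error terms contribute $O(R^{-1/2})$ to \eqref{eq:stokes}.

The terms $E_1$ and $E_2$ contribute nothing. Indeed, on $C_Y$ we have $q_Z(Y)=2i\nu y_1$, so all partial derivatives of $P$ depend only on $y_1$. If $y$ lies on the wall of $\mu$, then $\mu\nu'+\mu'\nu=0$. On $C_Y$ the argument $u=\mu x_1+\mu'x_2$ then equals $2\mu x_1$ plus a constant, and it changes by a period of $A_\mu$ when $x_1$ increases by $\beta$. For $X=[a_0,\mu]$ we have $u-a_0=2\nu y_1r_X$, so our principal value is the usual one in the variable $u$. Finally, the distribution $\pv\cot$ and all its derivatives have mean value zero.

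We have $\int\frac{d}{dy_1}\chi(y_1/R)\,dy_1=-1$, and $x_2$ changes by $\beta'$ when $x_1$ increases by $\beta$. So as $R\to\infty$, the cusp $\ell$ contributes
\begin{equation}\label{eq:cuspterm}
-\pi i\big(\beta\nu'^{\,k-2}\rho(y)-\beta'\nu^{k-2}\rho'(y)\big)=-\pi i\,w_\ell\sgn(\nu)\big(\nu'^{\,k-1}\rho(y)+\nu^{k-1}\rho'(y)\big).
\end{equation}
By Lemma~\ref{lem:weyl}, the left-hand side lies in $\pi i\sqrt D\,\Q$.

Put $\lambda=\mu\nu'$ and $\lambda'=\mu'\nu$, so that $\lambda\lambda'<0$. The condition $|\mu|y_1\leq|\mu'|y_2$ becomes $|\lambda|\leq|\lambda'|$. Inserting the definition of the Weyl vector turns \eqref{eq:cuspterm} into
\[
\frac{\pi i\,w_\ell}{(k-1)N^{k-1}}\bigg(\ \sideset{}{^*}\sum_{|\lambda|\leq|\lambda'|}\delta(\mu)\sgn(\lambda')^k|\lambda|^{k-1}+\sideset{}{^*}\sum_{|\lambda|\geq|\lambda'|}\delta(\mu)\sgn(\lambda)^k|\lambda'|^{k-1}\bigg).
\]
If $|\lambda|\neq|\lambda'|$, the sign is $\sgn(\lambda+\lambda')^k$. If $|\lambda|=|\lambda'|$, the two half terms add up for even $k$ and cancel for odd $k$. This gives the stated formula.

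If $C_Y\cap T=\emptyset$, then no $X\in\calX$ is orthogonal to $Y$. So $y$ lies on no wall, and the absolute convergence follows from Proposition~\ref{prop:asymptotics}.
\end{proof}

For even $k$ all terms of the double sum are positive. The sum is empty exactly if no isotropic line of $V$ is orthogonal to both $Y$ and some vector of $\calX$. This proves Theorem~\ref{thm:single}.

\begin{Remark}\label{rem:sign}
The factor $\sqrt D$ enters through the widths $w_\ell$. Its absence in \cite{ADKS} appears to go back to a sign in the residue formula \cite[Theorem~8.6]{ADKS}. Take $T_X$ to be the diagonal and $k$ even. The involution $(z_1,z_2)\mapsto(z_2,z_1)$ preserves the left-hand side of that formula, and it interchanges the two components $H_1$ and $H_2$. So the right-hand side should involve $H_1+H_2$ rather than $H_1-H_2$.
\end{Remark}

\subsection{The Hilbert modular group}
We return to the setting of the introduction. Thus $\Gamma=\SL_2(\calO_F)$, $\calX=L_n$, and $N=|n|/D$, and $k$ is even.

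\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We sum the formula of Theorem~\ref{thm:cycle} over $Y\in\Gamma\bs L_m$. Since $v(\calX)=v_n$, the volume terms give the additional term for $k=2$. The other terms form a sum over the $\Gamma$-orbits of pairs $(Y,\ell)$ with $\ell\perp Y$.

The $\Gamma$-classes of cusps correspond to the ideal classes of $F$. For a representative $\fraka$, choose $g\in\SL_2(F)$ whose first column generates $\fraka$ and whose second column has entries in $\fraka^{-1}$. Then $g^{-1}\calO_F^2=\fraka^{-1}\oplus\fraka$. At this cusp we have $\Lambda=\fraka^{-2}$, and the vectors $[a,\nu]$ of $L_m$ and $L_n$ are those of the given norm with
\[
a\in\Nm(\fraka)^{-1}\Z,\qquad\nu\in\frakc:=\frakd_F^{-1}\fraka^2/\Nm(\fraka).
\]
In particular $\delta(\mu)=\Nm(\fraka)$ for all $\mu\in\frakc$ with $\mu\mu'=n/D$.

The stabilizer of the cusp acts on $\nu$ through the group $U_1=\{u'/u:u\in\calO_F^\times\}$, and only the translations fix $\nu$, up to sign. For fixed $\nu$, write $\{\nu\gamma+\nu'\gamma':\gamma\in\Lambda\}=h\Nm(\fraka)^{-1}\Z$ with $h\geq1$. Then the vectors $[a,\nu]$ fall into $h$ orbits under $\Lambda$. Complete $\beta$ to a basis $\beta,\beta_1$ of $\Lambda$. Using $\nu\beta+\nu'\beta'=0$, we find
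\[
\frac{\sqrt D}{\Nm(\fraka)^2}=|\beta\beta_1'-\beta'\beta_1|=w_\ell\,|\nu\beta_1+\nu'\beta_1'|=\frac{w_\ell\,h}{\Nm(\fraka)} .
\]
So $h\,w_\ell\,\delta(\mu)=\sqrt D$, and the sum of all cusp terms is
\begin{equation}\label{eq:pairs}
\frac{\pi i\sqrt D}{(k-1)|n|^{k-1}}\sum_{[\fraka]}\ \sum_{(\mu,\nu)}\min\big(|D\mu\nu'|,|D\mu'\nu|\big)^{k-1}.
\end{equation}
Here $(\mu,\nu)\in\frakc\times\frakc$ runs over the pairs of norms $n/D$ and $m/D$, modulo the diagonal action of $U_1$. Let $U^2$ be the group of squares of units. Both $U_1$ and $U^2$ have index $2$ in $\pm U^2$, which acts freely on the pairs and preserves the summand. So we may instead let $\mu$ run modulo $U^2$ and let $\nu$ run freely.

Put
\[
\zeta=\sqrt D\Nm(\fraka)\mu\in\fraka^2,\qquad\frakb=\zeta\fraka^{-2},\qquad\lambda=D\mu\nu'.
\]
The condition $\mu\mu'=n/D$ says that $\zeta\zeta'>0$ and that the integral ideal $\frakb$ has norm $|n|$. Since $D\mu\frakc'=\frakb$, the conditions on $\nu$ say that $\lambda\in\frakb$ and $\lambda\lambda'=mn$.

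It remains to count the pairs $([\fraka],\zeta\bmod U^2)$ which give a fixed $\frakb$. They correspond bijectively to the elements of
\[
\Sigma_\frakb=\{\zeta\in F^\times/F^{\times2}:\ \zeta\zeta'>0,\ \ \zeta\frakb^{-1}\text{ is the square of a fractional ideal}\}.
\]
If $\Sigma_\frakb\neq\emptyset$, then $|n|=\Nm(\zeta/\Nm(\fraka))$ is a norm. Conversely, if $|n|=\Nm(\zeta_0)$, then $\zeta_0\frakb^{-1}$ has norm $1$. Hence it has the form $\fraka/\fraka'=\fraka^2/\Nm(\fraka)$, and $\zeta_0\Nm(\fraka)\in\Sigma_\frakb$.

If $\Sigma_\frakb$ is not empty, it is a coset of the group $\Sigma_{\calO_F}$. Let $(\zeta)=\fraka^2$ with $\zeta\zeta'>0$. By Hilbert's Theorem~90 we have $\zeta/\Nm(\fraka)=\gamma/\gamma'=\gamma^2/\Nm(\gamma)$ for some $\gamma\in F^\times$. So $\Sigma_{\calO_F}$ is represented by the squarefree integers which generate the square of an ideal. These are the $2^{t(D)+1}$ positive and negative squarefree divisors of $D$. Exactly two of them are squares in $F$, so $|\Sigma_{\calO_F}|=2^{t(D)}$.

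Hence \eqref{eq:pairs} equals $\pi i\sqrt D\,r_k(m,n)$, and $r_k(m,n)$ is rational by Theorem~\ref{thm:cycle}. Finally, if $|n|$ is a norm, then every inert prime divides $n$ to an even power. So every $\lambda\in\calO_F$ of norm $mn$ lies in some ideal of norm $|n|$. This gives the non-vanishing criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterionintro}]
Since $D$ is prime, there is a unit $\varepsilon_0$ with $\varepsilon_0>0>\varepsilon_0'$. The map $(a,\nu,b)\mapsto(a,\varepsilon_0\nu,-b)$ is a bijection $L_{|n|}\to L_n$, and it gives
\[
\omega_n^*(Z)=\omega_{|n|}^{\cusp}(\varepsilon_0z_1,\varepsilon_0'\overline z_2).
\]
We use Zagier's identity \cite[Theorem~3]{Za75},
\begin{equation}\label{eq:kernel}
\sum_{m\geq1}m^{k-1}\omega_m^{\cusp}(Z)\,e^{2\pi im\tau}=\sum_{r\geq1}r^{k-1}\omega_r^0(Z)\,G_r(\tau).
\end{equation}
Here $\omega_r^0$ is the part of $\omega_r^{\cusp}$ with $b=0$, the $G_r\in S_k(\Gamma_0(D),\chi_D)$ are linear combinations of Poincar\'e series, and $G_1$ is the first Poincar\'e series at $\infty$. As $L_m$ is empty for $\chi_D(m)=-1$, the function \eqref{eq:kernel} lies in the plus space. If this space is trivial, then all $\omega_n^*$ vanish, and Theorem~\ref{thm:periods} gives (1).

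Conversely, assume (1). The vector $X_0=[0,1/\sqrt D]\in L_{-1}$ is orthogonal to an isotropic line. By Witt's theorem, so is every $X\in L_{-1}$. We apply the count of the previous proof with $\frakb=\calO_F$ and $t(D)=1$. It shows that the only pairs $([\fraka],\mu\bmod U^2)$ are $([\calO_F],\pm1/\sqrt D)$. For these $\mu$ the translations permute the vectors $[a,\mu]$ transitively. Hence $L_{-1}=\pm\Gamma.X_0$, and $\omega_{-1}^{\mero}$ is a non-zero rational multiple of $\omega_{X_0}^{\mero}$. Theorem~\ref{thm:criterion} now gives $\omega_{-1}^*=0$, that is, $\omega_1^{\cusp}=0$.

The Fourier coefficient of $\omega_r^0$ of index $\varepsilon_0/\sqrt D$ is non-zero for $r=1$ and zero for $r>1$. So \eqref{eq:kernel} shows that the first Fourier coefficient of $G_1$ vanishes. This coefficient is a non-zero multiple of the squared Petersson norm of $G_1$. Thus $G_1=0$, and every form in $S_k(\Gamma_0(D),\chi_D)$ has vanishing first coefficient. Since $\chi_D$ is primitive, this space has a basis of normalized newforms. It is therefore trivial, which gives (2).
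\end{proof}

\end{document}
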